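\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{emp}[thm]{Example}

\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\bq}{\bar q}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathbb C}
\newcommand{\bdeg}{\overline{\deg}\,}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof that the Hodge hierarchy is a tau-symmetric Hamiltonian hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubrovin, Liu, Yang and Zhang proved that the Hodge hierarchy of a calibrated semisimple Frobenius manifold is a tau-symmetric integrable hierarchy of Hamiltonian PDEs. We give a short proof of this theorem, including the polynomiality statements for which they rely on Buryak, Posthuma and Shadrin. Summing the trees in Givental's graph expansion relates the Hodge hierarchy to $n$ copies of the KdV hierarchy by a single change of times, after which the equations and the Hamiltonian densities are visibly polynomial. The Hamiltonian operator is then read off from a bilinear identity for KdV.
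\end{abstract}

{\small
\noindent{\bf Mathematics Subject Classification (2020).} Primary 53D45; Secondary 37K10.

\noindent{\bf Keywords.} Frobenius manifold, Hodge hierarchy, Givental's formula, KdV hierarchy, Hamiltonian operator.
}

\section{Introduction}

Let $M$ be a semisimple Frobenius manifold of dimension $n$, with flat coordinates $v^\al$, metric $\eta$, unit $e=\p/\p v^1$, potential $F$ and calibration $\theta_{\al,p}(v)$. We work on its semisimple locus. For a pair of indices $a=(\al,p)$ we call $p$ the \emph{level} and put $a+k=(\al,p+k)$. Repeated upper and lower indices are summed, and Greek indices are moved with $\eta$. The principal hierarchy of $M$ is
\begin{equation}\label{principal}
\p_a v=\p_x\nabla\theta_{a+1}(v),\qquad \p_a=\frac{\p}{\p t^a},\quad x=t^{1,0}.
\end{equation}
It has the Hamiltonian operator $\eta^{-1}\p_x$ and the Hamiltonians $\int\theta_{a+1}dx$. As in \cite{DZ,DLYZ}, we consider the solutions $v(t)$ that are nondegenerate critical points of the function $q^a\theta_a(v)$. Here $q^a=t^a-c^a$, and the $c^a$ are constants, almost all zero.

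Dubrovin and Zhang \cite{DZ} attach to each such solution a partition function $e^{\F}$, where $\F=\sum_g\e^{2g-2}\F_g$. The \emph{Hodge potential} $\HH=\sum_g\e^{2g-2}\HH_g(t;s_1,s_2,\dots)$ is defined by
\begin{gather}
\frac{\p}{\p s_k}e^{\HH}=\D_k e^{\HH},\qquad \HH|_{s=0}=\F,\label{hodge}\\
\D_k=q^a\p_{a+2k-1}-\frac{\e^2}2\sum_{p=0}^{2k-2}(-1)^p\eta^{\al\beta}\p_{\al,p}\p_{\beta,2k-2-p}.\notag
\end{gather}
For quantum cohomology these are the equations of Faber and Pandharipande \cite{FP} for the generating function of Hodge integrals.

Write $v^{(j)}=\p_x^jv$. We use two gradings. The first is $\deg v^{(j)}=j$, $\deg s_k=0$. The second is $\bdeg v=0$, $\bdeg v^{(j)}=j-1$ for $j\ge1$, and $\bdeg s_k=2k-1$.

\begin{thm}[{\cite[Theorem 1.3]{DLYZ}}]\label{thmA}
The problem \eqref{hodge} has a unique solution. It satisfies
\[
\HH_0=\F_0,\qquad \HH_1=\F_1-\frac{s_1}2\,\eta^{\al\beta}\frac{\p^2F}{\p v^\al\p v^\beta}.
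\]
For $g\ge2$, $\HH_g$ is polynomial in $s_1,\dots,s_g$ and $v_{xx},\dots,v^{(3g-2)}$, rational in $v_x$ and analytic in $v$.\footnote{The arXiv version of \cite{DLYZ} prints the last jet as $v^{(3g-3)}$. This is a misprint, since $\F_2$ of a point already contains $v^{(4)}$.} This function is the same for all solutions $v(t)$, and
\[
\deg\HH_g=2g-2,\qquad \bdeg\HH_g\le 3g-3.
\]
\end{thm}

The second derivatives $\p_a\p_b\F_0=\Omega_{ab}(v)$ are functions on $M$. Let $\p_a$ act on functions of the jets of $v$ through \eqref{principal}, and put
\begin{equation}\label{tomega}
\begin{gathered}
\tilde\Omega_{ab}=\Omega_{ab}(v)+\p_a\p_b\sum_{g\ge1}\e^{2g}\HH_g,\\
w_\al=\tilde\Omega_{\al,0;1,0},\qquad h_a=\tilde\Omega_{a+1;1,0},\qquad H_a=\int h_a\,dx .
\end{gathered}
\end{equation}
In $h_a$ the level $-1$ is allowed, and $h_{\al,-1}=w_\al$. The substitution $v\mapsto w=v+O(\e^2)$ is invertible. It carries \eqref{principal} to the \emph{Hodge hierarchy}, and it carries $\eta^{-1}\p_x$ to
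\[
\tilde P=L\circ\eta^{-1}\p_x\circ L^\dagger,\qquad L=\sum_j\frac{\p w}{\p v^{(j)}}\p_x^j .
\]
All these objects are rational in $w_x$ by construction. The main theorem of \cite{DLYZ} asserts that the denominators cancel.

\begin{thm}[{\cite[Theorem 1.5]{DLYZ}}]\label{thmB}
For every calibrated semisimple Frobenius manifold, the Hodge hierarchy is a tau-symmetric integrable Hamiltonian deformation of the principal hierarchy. That is:
\begin{itemize}
\item[1)] The operator $\tilde P$ is Hamiltonian, $\p_aw=\tilde P\,\delta H_a/\delta w$, and $\p_{1,0}=\p_x$. The $H_a$ are conserved by all flows, the $H_{\al,-1}$ are Casimirs, and $\p_bh_{a-1}=\p_ah_{b-1}$.
\item[2)] In terms of $w$,
\[
\tilde\Omega_{ab}=\Omega_{ab}(w)+\sum_{g\ge1}\e^{2g}\Omega^{[g]}_{ab},\qquad
\tilde P=\eta^{-1}\p_x+\sum_{g\ge1}\e^{2g}\sum_{k=1}^{2g+1}P_{g,k}\,\p_x^k,
\]
where $\Omega^{[g]}_{ab}$ and $P_{g,k}$ are homogeneous polynomials in $w_x,w_{xx},\dots$ of degrees $2g$ and $2g+1-k$. Their coefficients are analytic in $w$ and polynomial in $s_1,\dots,s_g$. In particular, the densities $h_a$ and the equations $\p_aw_\al=\p_x\tilde\Omega_{a;\al,0}$ are polynomial.
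\end{itemize}
\end{thm}

The difficulty lies in part 2), which \cite{DLYZ} deduces from the work of Buryak, Posthuma and Shadrin \cite{BPS1,BPS2}. These authors compute the infinitesimal action of the Givental group on the two-point functions and on the bracket. Their formula for the bracket has twelve groups of terms, and \cite{BPS2} is devoted to a second derivation of it. A later approach \cite{BS,BLS,BSS}, surveyed and extended in \cite{BLS2}, also covers non-semisimple theories. It rests on tautological relations indexed by leveled rooted trees, on virtual localization, and on the equivalence with the double ramification hierarchy. For $s=0$ there is also a proof by bihamiltonian cohomology \cite{LWZ}.

We prove part 2) in two steps, with no deformation formulas and no tautological relations of this kind. First, we prune the trees from the graphs in Givental's formula. The vertices that remain are KdV correlators with at least two insertions, so they are differential polynomials (Proposition \ref{prp-graphs}). Second, we write the Hamiltonian property of KdV as a bilinear identity which keeps its form under Givental's transformations. This gives the Hamiltonian operator directly (Proposition \ref{prp-P}).

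Apart from the genus zero theory, we quote three classical results: Givental's formula with its quantization formalism, the Witten--Kontsevich theorem, and Mumford's results on the Hodge bundle over $\overline{\mathcal M}_{g,m}$. They are also inputs of the proof in \cite{DLYZ,BPS1}. We use no lemma of \cite{DLYZ,BPS1,BPS2}, and we do not assume polynomiality at $s=0$.

Several ideas are borrowed. The proof of Theorem \ref{thmA} is the usual argument for the $3g-2$ property \cite{Get,Giv}, with the parameters $s_k$ included in the dimension count. That the Hamiltonians and the flows determine the bracket is observed in \cite{BPS1}. Summing trees by moving to a stationary point is a standard device for Feynman graphs. The resulting change of times resembles the field-dependent coordinates of generalized $T\bar T$ deformations \cite{CNT}, and a reciprocal transformation relates a family of double ramification hierarchies to KdV in \cite{BT}. To our knowledge, the arguments for Propositions \ref{prp-graphs} and \ref{prp-P} are new.

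Sec.\,\ref{sec-2} recalls Givental's formula, and Sec.\,\ref{sec-3} proves Theorem \ref{thmA}. Sec.\,\ref{sec-4} treats the two-point functions. Sec.\,\ref{sec-5} constructs the Hamiltonian operator and completes the proof of Theorem \ref{thmB}. Sec.\,\ref{sec-6} comments on the scope of the method.

\section{Givental's formula for the partition function}\label{sec-2}

We begin with the genus zero facts that we need \cite{DZ}. With $e_\al=\p/\p v^\al$, the calibration satisfies
\begin{equation}\label{theta}
\nabla\theta_{\al,0}=e_\al,\quad \nabla\theta_{1,1}=v,\quad
\theta_{\al,1}=\frac{\p F}{\p v^\al},\quad
\frac{\p}{\p v^\gamma}\nabla\theta_{a+1}=e_\gamma\cdot\nabla\theta_a .
\end{equation}
The matrix $S(z)$ with columns $\sum_p\nabla\theta_{\al,p}z^p$ obeys $S(-z)^t\eta S(z)=\eta$ and
\begin{equation}\label{ode}
S'(z)=\Big(\mathcal U+\frac\mu z\Big)S(z)-S(z)\Big(\frac\mu z+R_1+R_2z+\cdots\Big),
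\end{equation}
where $\mathcal U$ is multiplication by the Euler field, $\mu$ is constant, and the $R_j$ are nilpotent. The two-point functions are given by
\begin{equation}\label{omega}
\sum_{p,r}\Omega_{\al,p;\beta,r}\,z_1^pz_2^r=\frac{\big(S(z_1)^t\eta S(z_2)-\eta\big)_{\al\beta}}{z_1+z_2}.
\end{equation}
One has $\Omega_{a;1,0}=\theta_a$, and $\p_c\Omega_{ab}$ is symmetric in $a,b,c$.

Next we recall the quantized operators \cite[Propositions 5.3 and 7.3]{Giv}. We regard the times as a series $q(z)=\sum_p q_pz^p$ with $q_p=q^{\al,p}e_\al$. For $u\in M$ put
\begin{equation}\label{Shat}
(\hat S_u^{-1}I)(q)=e^{\Omega_{ab}(u)q^aq^b/2\e^2}\,I(\bq),\qquad \bq_p=\sum_a q^{a+p}\,\nabla\theta_a(u).
\end{equation}
Let $K=\CC[s_1,s_2,\dots]$. A power series $T(z)$ of linear maps $(V,\eta)\to(V',\eta')$, with coefficients in $K$, is \emph{symplectic} if $T(z)\eta^{-1}T(-z)^t=\eta'^{-1}$. We use indices $A=(i,p)$ and coordinates $Q^A$ on $V'[[z]]$, and write $D_A=\p/\p Q^A$. The components of $T(z)q(z)$ are $(Tq)^A=T^A_aq^a$. Define a symmetric array $W^{AB}$ and an operator $\hat T$ by
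\begin{gather}
\sum_{p,r}W^{(i,p)(j,r)}z_1^pz_2^r=\frac{\big(\eta'^{-1}-T(z_1)\eta^{-1}T(z_2)^t\big)^{ij}}{z_1+z_2},\label{W}\\
(\hat TZ)(q)=\big(e^{\frac{\e^2}2W^{AB}D_AD_B}Z\big)(Tq).\notag
\end{gather}
From $W_{T_1T_2}=W_{T_1}+T_1W_{T_2}T_1^t$ we get $\widehat{T_1T_2}=\hat T_2\hat T_1$. For $T=\exp(sz^{2k-1})$, the derivative of $\hat T$ at $s=0$ is $\D_k$. Therefore
\begin{equation}\label{sigma}
\frac{\p\hat\sigma}{\p s_k}=\D_k\hat\sigma\qquad\text{for}\quad \sigma(z)=\exp\sum_{k\ge1}s_kz^{2k-1}.
\end{equation}

These operators will act on the Hodge potential of a point. In the variables $Q_p=t_p-\delta_{p,1}$, the dilaton equation brings its genus $g$ part to the form
\[
\HH^{\rm pt}_g=-\frac{\delta_{g,1}}{24}\log(-Q_1)+\sum_{m}\sum_{p_1,\dots,p_m\ne1}
\frac{Q_{p_1}\cdots Q_{p_m}}{m!\,(-Q_1)^{2g-2+m}}
\int_{\overline{\mathcal M}_{g,m}}\!\! c(s)\,\psi_1^{p_1}\cdots\psi_m^{p_m},
\]
where $c(s)=\exp\big(-\sum_k\frac{(2k)!}{B_{2k}}s_k\,{\rm ch}_{2k-1}(\mathbb E)\big)$. Take $V'=\CC^n$ with the standard form, and put
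\[
f^s(Q)=\sum_{i=1}^n\sum_{g\ge0}\e^{2g}\,\HH_g^{\rm pt}(Q^{i,0},Q^{i,1},\dots),\qquad Z_s=e^{f^s/\e^2}.
\]
By \cite{Mum,FP}, the potential of a point satisfies \eqref{hodge}, so that $Z_s=\hat\sigma Z_0$, and ${\rm ch}_{2k-1}(\mathbb E)=0$ for $k>g$.

Wick's theorem gives a sum over connected graphs,
\begin{equation}\label{wick}
\e^2\log\hat TZ_s=\sum_\Gamma\frac{\e^{2b_1(\Gamma)}}{|{\rm Aut}\,\Gamma|}
\prod_{\rm edges}W^{AB}\prod_{\rm vertices}f^s_{A_1\dots A_m}(Tq).
\end{equation}
Here subscripts denote the derivatives $D_A$, and each half-edge carries a summation index. Give $Q^{i,p}$ the \emph{weight} $p-1$, and $s_k$ the weight $2k-1$.

\begin{lem}\label{lem-weight}
Consider a term of \eqref{wick} proportional to $\e^{2g}$, and let $p,r$ denote the levels at the two ends of an edge. The product of the vertex factors involves only $s_1,\dots,s_g$, and it is homogeneous of weight
\[
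3g-3-\sum_{\rm edges}(1+p+r).
\]
For $g\ge2$ it is also homogeneous of degree $2-2g$ in the variables $Q$.
\end{lem}

\begin{proof}
Since $\dim\overline{\mathcal M}_{g,m}=3g-3+m$, the series $\HH_g^{\rm pt}$ has weight $3g-3$. So a vertex of genus $g'$ with levels $p_1,\dots,p_m$ has weight $3g'-3+\sum(1-p_j)$. Unless it is the undifferentiated logarithm, it has degree $2-2g'-m$ in $Q$. It involves only $s_1,\dots,s_{g'}$. Now add over the vertices, using $\sum(g'-1)=g-1-\#\{\text{edges}\}$.
\end{proof}

Only the $Q^{i,0}$ have negative weight. Hence in each genus \eqref{wick} converges as a power series in these variables. It can therefore be expanded at any point where $q_0=0$ and all components of $T(0)q_1$ are nonzero.

\begin{thm}[{\cite[6.8 and 7.1]{Giv}, \cite{DZ}}]\label{thm-giv}
Locally on $M$ there are a function $C(u)$ and a symplectic series $T_u(z)\colon T_uM\to\CC^n$, both analytic in $u$, such that for every solution
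\begin{equation}\label{giv}
e^{\F}=e^{C(u)}\,\hat S_u^{-1}\,\hat T_uZ_0 .
\end{equation}
In particular, the right-hand side does not depend on $u$. The map $T_u(0)$ sends a vector to its components in the frame of normalized idempotents.
\end{thm}

In Givental's notation $T_u=R_u^{-1}\Psi_u^{-1}$. Formula \eqref{giv} is read as an equality of logarithms, expanded in $q$ and $u$ at a point $(q^\circ,v(q^\circ))$. This expansion exists: the gradient of $q^a\theta_a$ is $\bq_0$ and its Hessian is multiplication by $\bq_1$, so at a nondegenerate critical point $\bq_0=0$ and $\bq_1$ is invertible.

\section{The functions $\HH_g$ on the jet space}\label{sec-3}

The next lemma is a variant of \cite[Corollary 2.6]{DLYZ}, and the trace computation in its proof appears there too.

\begin{lem}\label{lem-hodge}
The problem \eqref{hodge} has a unique solution, namely
\begin{equation}\label{givhodge}
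\begin{gathered}
e^{\HH}=\exp\Big(C(u)-\frac{s_1}2\eta^{\al\beta}\frac{\p^2F}{\p v^\al\p v^\beta}(u)\Big)\,\hat S_u^{-1}I_u,\\
I_u=\widehat{\sigma T_u}\,Z_0=\hat T_uZ_s .
\end{gathered}
\end{equation}
This expression does not depend on $u$.
\end{lem}

\begin{proof}
The equations \eqref{hodge} determine the Taylor coefficients of $\HH$ in $s$ recursively, which gives uniqueness. Since $\sigma$ is scalar, $\widehat{\sigma T_u}=\hat T_u\hat\sigma=\hat\sigma\hat T_u$. So the two expressions for $I_u$ agree, and $\p I_u/\p s_k=\D_kI_u$ by \eqref{sigma}.

The operator $\D_k$ is quadratic in the $q^a$ and $\p_a$. Up to sign, its symbol is the Hamiltonian of multiplication by $z^{2k-1}$. Conjugation by $\hat S_u$ transforms the $q^a,\p_a$ by the symplectic map $S(1/z)$, which commutes with $z^{2k-1}$ and so preserves the symbol. Thus $\D_k\hat S_u^{-1}=\hat S_u^{-1}(\D_k+\kappa_k)$ for a constant $\kappa_k$. Applying both sides to $1$ and setting $q=0$, we find
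\[
\kappa_k=-\frac12\sum_{p=0}^{2k-2}(-1)^p\eta^{\al\beta}\Omega_{\al,p;\beta,2k-2-p}(u).
\]
By \eqref{omega}, this is the coefficient of $z^{2k-2}$ in $-\frac12\tr(S^{-1}S')$. By \eqref{ode}, $\tr(S^{-1}S')=\tr\,\mathcal U$ does not depend on $z$. Hence $\kappa_k=0$ for $k\ge2$, while $\kappa_1=-\frac12\eta^{\al\beta}\p^2F/\p v^\al\p v^\beta$.

So \eqref{givhodge} solves the differential equations for every $u$. It has the right initial value by \eqref{giv}, and it is independent of $u$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $u=v(t)$ in \eqref{givhodge}, and expand $I_u=\hat T_uZ_s$ by \eqref{wick}. Now $\bq_0=0$. So for $Q=T_u\bq$ we have $Q^{i,0}=0$ and $Q^{i,1}=(T_u(0)\bq_1)^i$, while $Q^{i,p}$ is linear in $\bq_1,\dots,\bq_p$.

All terms of negative weight vanish. By Lemma \ref{lem-weight}, nothing of $\log I_u$ remains in genus $0$, and only $-\frac1{24}\sum_i\log(-Q^{i,1})$ remains in genus $1$. This does not depend on $s$, so the formulas for $\HH_0$ and $\HH_1$ follow. For $g\ge2$, the function $\HH_g$ is a polynomial in $s_1,\dots,s_g$, the $Q^{i,p}$ with $p\ge2$, and the $1/Q^{i,1}$. Its coefficients are analytic functions of $v$ that do not depend on the solution. It has weight at most $3g-3$, and degree $2-2g$ in $Q$.

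It remains to express $\bq$ through jets. By \eqref{theta} and \eqref{Shat},
\[
\p_x\bq_p=\delta_{p,0}\,e+v_x\cdot\bq_{p+1}.
\]
Since $\bq_0=0$, this gives
\[
\bq_p=-(v_x^{-1}\cdot\p_x)^{p-1}v_x^{-1},\qquad p\ge1,
\]
where the inverse is taken in the algebra $T_vM$. Thus $1/Q^{i,1}$ is linear in $v_x$. Each $\bq_p$ is a differential polynomial divided by a power of $\det(v_x\cdot)$, with $\deg\bq_p=-1$ and $\bdeg\bq_p\le p-1$. Hence $\deg\HH_g=2g-2$ and $\bdeg\HH_g\le3g-3$. The last bound excludes all jets beyond $v^{(3g-2)}$.
\end{proof}

\section{Polynomiality of the two-point functions}\label{sec-4}

Part 2) of Theorem \ref{thmB} is local on $M$, so from now on we fix a point $u$. We take the solution $v(t)$ expanded at $q^\circ(z)=u-ez$. By \eqref{theta}, $v(q^\circ)=u$ and $\bq^\circ=-ez$.

This one solution suffices to test identities. Let $\B$ be the ring of series in $\e^2$ in which each coefficient is a formal power series over $K$ in finitely many of the variables $w-u,\ w_x-e,\ w_{xx},\dots$. The denominators in \eqref{tomega} are powers of $\det(v_x\cdot)$. So $\tilde\Omega_{ab}$ and the coefficients of $\tilde P$ have Taylor expansions in $\B$.

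\begin{lem}\label{lem-unique}
\begin{itemize}
\item[i)] An element of $\B$ that vanishes on the chosen solution is zero.
\item[ii)] Suppose that a matrix differential operator over $\B$, of finite order at each power of $\e$, annihilates $\delta H_{\al,p}/\delta w$ for all $\al$ and all $p\ge-1$. Then it is zero.
\end{itemize}
\end{lem}

\begin{proof}
In both cases consider the lowest power of $\e$. This replaces $w$ by $v$, and $\delta H_{\al,p-1}/\delta w$ by $\eta\nabla\theta_{\al,p}$. On the line $q^\circ+xe$ we have $v=u+xe$. So \eqref{theta} gives, at $q^\circ$,
\[
\p_{\al,p}v^{(k)}=\p_x^k\nabla\theta_{\al,p}=
\begin{cases}e_\al,&k=p,\\ 0,&k>p.\end{cases}
\]
Hence the matrices $(\p_{\al,p}v^{(k)})_{k,p\le m}$ and $(\p_x^k\nabla\theta_{\al,p})_{k,p\le m}$ are invertible for every $m$. The first gives i), and the second gives ii).
\end{proof}

Since $u$ is fixed, $q\mapsto\bq$ is a constant linear change of times. With $\bp_a=\p/\p\bq^a$ we have
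\begin{equation}\label{bar}
\p_{\al,p}=\sum_{j=0}^p\big(\nabla\theta_{\al,j}(u)\big)^\beta\,\bp_{\beta,p-j},
\qquad\text{in particular}\quad \p_{\al,0}=\bp_{\al,0}.
\end{equation}
Put $T=\sigma T_u$ and $\Phi=\e^2\log\hat TZ_0$. Lemma \ref{lem-hodge} says that
\begin{equation}\label{HPhi}
\e^2\HH=\tfrac12\Omega_{ab}(u)q^aq^b+\Phi(\bq)+{\rm const},\qquad
w_\al=u_\al+\p_x\bp_{\al,0}\Phi .
\end{equation}
The parameters $s_k$ now enter only through $T$ and $W$. The vertices in the graph sum for $\Phi$ are derivatives of $f=f^s|_{s=0}$, the sum of $n$ Witten--Kontsevich potentials.

Put $U^i_k=D_{i,0}^{k+2}f$ and $U^i=U^i_0$. We grade polynomials in $\e^2$ and the $U^i_k$ by \emph{degree} and by \emph{order}:
\[
\deg U^i_k=k,\quad \deg\e^2=-2,\qquad {\rm ord}\,U^i_k={\rm ord}\,\e^2=1 .
\]

\begin{thm}[\cite{Wit,Kon}; for this form see \cite{DZ,BDY}]\label{thm-WK}
For $A=(i,p)$ and $B=(j,r)$, the derivative $f_{AB}$ vanishes if $i\ne j$. If $i=j$, it is a polynomial in $\e^2,U^i_0,U^i_1,\dots$ of degree $0$ and order $1+p+r$. These polynomials form the tau-structure of the KdV hierarchy: the derivations $D_AU^i_k=D_{i,0}^{k+1}f_{(i,0)A}$ commute, $D_Cf_{AB}$ is symmetric, and
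\begin{equation}\label{kdvham}
\frac{\delta}{\delta U^i}\int f_{(i,0)(i,p+1)}=f_{(i,0)(i,p)} .
\end{equation}
\end{thm}

For instance, $f_{(i,0)(i,1)}=\frac12(U^i)^2+\frac{\e^2}{12}U^i_2$. The derivation $D_{i,p}$ has degree $1$ and order $p$. So for $m\ge2$, the derivative $f_{A_1\dots A_m}$ is a polynomial of degree $m-2$ and order $1+\sum p_j$, where the $p_j$ are the levels. The first derivatives $f_A$ are not polynomials, and we shall remove them from the graph sum.

Let $\A_d$ be the space of formal series over $K$ in $\e^2$ and the $U^i_k$ that are homogeneous of degree $d$, and let $\A=\bigoplus_d\A_d$. Each $\A_d$ is complete for the filtration by order. In an element of $\A$, the coefficient of $\e^{2g}$ is a polynomial in the $U^i_k$, $k\ge1$, over $K[[U]]$. Thus $\A$ is the usual ring of differential polynomials.

Define new times $Q=Q(\bq)$ by
\begin{equation}\label{times}
Q^A=T^A_a\,\bq^a+W^{AB}f_B(Q).
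\end{equation}
Let $\mathfrak m$ be the ideal of series without constant term in $K[[\bq-\bq^\circ,\e]]$. In genus $0$, the derivatives $f_B$ and $f_{BC}$ have negative weight. In each genus, their weight tends to $-\infty$ as the levels grow. So whenever $Q\equiv T\bq^\circ \bmod\mathfrak m$, their values lie in $\mathfrak m$ and tend to $0$. It follows that \eqref{times} has a unique solution of this kind, obtained by iteration. Since $U^i(Q)\in\mathfrak m$, every element of $\A$ can be evaluated at $Q$.

\begin{prp}\label{prp-graphs}
With elements of $\A$ evaluated at $Q$, we have
\begin{gather*}
\bp_a\Phi=\varphi_a+\ell_a,\qquad\text{where}\quad \varphi_a=T^A_af_A(Q),\quad \ell_a\in\A_{-1},\\
\bp_{a_1}\cdots\bp_{a_m}\Phi\in\A_{m-2}\qquad\text{for } m\ge2 .
\end{gather*}
Moreover, the elements $\p_x^k(w_\al-u_\al)\in\A_k$ can replace the $U^i_k$ as the variables of $\A$.
\end{prp}

\begin{proof}
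Let $m\ge1$. By \eqref{wick}, $\bp_{a_1}\cdots\bp_{a_m}\Phi$ is a sum over connected graphs with $m$ labelled legs. The $j$-th leg is contracted with $T^A_{a_j}$, and the vertices are evaluated at $T\bq$.

In such a graph, delete a univalent vertex that carries no leg, together with its edge, and repeat as long as possible. Call what remains the \emph{core}. It is well defined because $m\ge1$. The graphs with a given core are obtained by attaching an arbitrary collection of rooted trees to each of its vertices. Iterating \eqref{times} shows that the sum over rooted trees, with the attaching edge included, is $Q-T\bq$. By Taylor's formula, the sum over collections of trees moves the argument of each vertex from $T\bq$ to $Q$. So we may sum over cores only, provided that we evaluate the vertices at $Q$.

The core with one vertex, one leg and no edge contributes $\varphi_a$. In every other core, all vertices have valence at least two, legs included. Such a core contributes polynomials in $\e^2$ and the $U^i_k$. If it has $\nu$ vertices and $E$ edges, then $b_1=E-\nu+1$, and each of its terms has
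\[
\deg=(2E+m-2\nu)-2b_1=m-2,\qquad
{\rm ord}=\nu+b_1+\textstyle\sum p=1+E+\sum p .
\]
Here $\sum p$ is the sum of the levels of all indices at the vertices. Only finitely many terms have a given order, so the sum converges in $\A_{m-2}$.

A term of order one has no edges and only indices of level $0$. Hence, by \eqref{HPhi},
\[
\p_x^k(w_\al-u_\al)=\sum_iT(0)^i_\al\,\big(T(0)^i_1\big)^{k+1}\,U^i_k+\text{terms of higher order}.
\]
The matrix $T(0)$ is invertible. The numbers $T(0)^i_1$ are the components of the unit in the frame of normalized idempotents, so they are nonzero. This substitution therefore preserves the degree and is invertible on the graded ring associated with the order. Since each $\A_d$ is complete, it is invertible.
\end{proof}

By Lemma \ref{lem-unique}\,i), evaluation at $Q$ is injective. We may thus identify $\A$ with the ring of differential polynomials in $w$ with coefficients in $K[[w-u]]$, which is a subring of $\B$. On the solution, $\tilde\Omega_{ab}=\e^2\p_a\p_b\HH$. So \eqref{bar}, \eqref{HPhi} and the same lemma give
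\begin{equation}\label{omegapoly}
\tilde\Omega_{ab}\in\A_0 .
\end{equation}

\section{The Hamiltonian operator}\label{sec-5}

Let $\Lambda$ be the module of one-forms over $\A$, completed in each degree with respect to the order; $\e$ and the $s_k$ are treated as constants. Both the $dU^i_k$ and the $d\,\p_x^kw^\al$ form a basis. We write $\iota_X$ and $L_X$ for the contraction and the Lie derivative along a derivation $X$, and abbreviate them to $\iota_A$ and $L_A$ for $X=D_A$. Integration by parts characterizes the variational derivative of $H=\int h\,dx$ by
\begin{equation}\label{varder}
dh\equiv\frac{\delta H}{\delta w^\al}\,dw^\al\pmod{L_{\p_x}\Lambda}.
\end{equation}
In the same way, \eqref{kdvham} means that for each $A=(i,p)$ there is a polynomial one-form $\omega_A$ in the variables of the $i$-th copy, of degree $-1$ and order $p+2$, with
\begin{equation}\label{omegaA}
L_{i,0}\,\omega_A=df_{(i,0),A+1}-f_{(i,0)A}\,dU^i\qquad\text{(no sum over $i$)}.
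\end{equation}

For a derivation $X=X^AD_A$ with given coefficients $X^A\in\A_0$, put
\[
X_A=f_{AB}X^B,\qquad \omega_X=X^A\omega_A .
\]
All sums in this section converge, because the orders of $D_A$, $X_A$ and $\omega_A$ grow with the level of $A$.

\begin{lem}\label{lem-bilinear}
If $X(Y^A)=Y(X^A)$ for all $A$, then
\begin{equation}\label{bilinear}
L_X\omega_Y-\iota_Yd\omega_X=Y^A\,dX_{A+1}+Y_{A+1}\,dX^A-\sum_iY_{i,0}\,dX_{i,0}.
\end{equation}
\end{lem}

The left-hand side is the one-form part of Dorfman's bracket \cite{Dor}.

\begin{proof}
Let $\rho_A$ be the vector with components $f_{(i,0)A}$. We claim that
\begin{align}
\iota_B\omega_A+\iota_A\omega_B&=f_{A+1,B}+f_{A,B+1}-\rho_A\cdot\rho_B,\label{id1}\\
L_B\omega_A-\iota_Ad\omega_B&=df_{A+1,B}-\rho_A\cdot d\rho_B.\label{id2}
\end{align}
If $A$ and $B$ belong to different copies of KdV, all terms vanish. So consider one copy, drop the index $i$, and denote $L_{i,0}$ by a prime. The prime commutes with $d$, $\iota_A$ and $L_A$. It is injective on one-forms, and on polynomials of degree $0$ and positive order. We have
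\[
\omega_A'=d\rho_{A+1}-\rho_A\,dU,\qquad D_AU=\rho_A',\qquad D_A\rho_B=f_{AB}' .
\]
Hence $(\iota_B\omega_A)'=f_{A+1,B}'-\rho_A\rho_B'$, and symmetrizing gives \eqref{id1}. Likewise
\begin{align*}
(L_B\omega_A)'&=df_{A+1,B}'-f_{AB}'\,dU-\rho_A\,d\rho_B',\\
(\iota_Ad\omega_B)'&=-\iota_A(d\rho_B\wedge dU)=-f_{AB}'\,dU+\rho_A'\,d\rho_B,
\end{align*}
and subtracting gives \eqref{id2}.

By the Leibniz rule, the left-hand side of \eqref{bilinear} equals
\[
\big(X(Y^A)-Y(X^A)\big)\omega_A+Y^AX^B(L_B\omega_A-\iota_Ad\omega_B)+Y^A(\iota_B\omega_A+\iota_A\omega_B)\,dX^B .
\]
The first term vanishes. By \eqref{id1} and \eqref{id2}, the others add up to
\[
Y^Ad(f_{A+1,B}X^B)+Y^Af_{A,B+1}\,dX^B-Y^A\rho_A\cdot d(\rho_BX^B),
\]
which is the right-hand side.
\end{proof}

Put $\bar h_b=\p_x\bp_{b+1}\Phi\in\A_0$ and $\bar H_b=\int\bar h_b\,dx$. In an operator, we give $\p_x$ degree $1$.

\begin{prp}\label{prp-P}
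There is a matrix differential operator $N$ over $\A$, of degree $-1$, such that
\[
\bp_bw=P\,\frac{\delta\bar H_b}{\delta w}\quad\text{for all $b$ of level $\ge0$},
\qquad\text{where}\quad P=\p_x\circ(\eta+N\p_x)^{-1}.
\]
\end{prp}

\begin{proof}
Take $X=\p_x$ and $Y=\bp_b$. By the chain rule, $Y$ acts on $\A$ as $Y^AD_A$ with $Y^A=Y(Q^A)$, and $Y_A=Y(f_A(Q))$. The same holds for $X$. Differentiating \eqref{times} gives
\begin{equation}\label{XY}
Y^A=T^A_b+W^{AB}Y_B,\qquad X^A=T^A_{1,0}+W^{AB}X_B .
\end{equation}
Solving these linear equations by iteration shows that $X^A,Y^A\in\A_0$. Also $X(Y^A)=XY(Q^A)=Y(X^A)$, so Lemma \ref{lem-bilinear} applies.

Insert \eqref{XY} into the right-hand side of \eqref{bilinear}. With the convention that coefficients of negative level vanish, we obtain
\[
T^{A-1}_b\,dX_A+\big(W^{A-1,B}+W^{A,B-1}\big)Y_A\,dX_B-\sum_iY_{i,0}\,dX_{i,0}.
\]
Since $T$ commutes with $z$, we have $T^{A-1}_b=T^A_{b+1}$. By the definition \eqref{W} of $W$, the last two terms add up to $-\eta^{\al\beta}T^A_{\al,0}T^B_{\beta,0}Y_A\,dX_B$. Abbreviating the index $(\al,0)$ to $\al$, we arrive at
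\begin{equation}\label{key}
L_X\omega_Y-\iota_Yd\omega_X=d(X\varphi_{b+1})-(Y\varphi^\al)\,d(X\varphi_\al).
\end{equation}

Now pass from $\varphi_a$ to $\bp_a\Phi=\varphi_a+\ell_a$. Put $J_\al=Y\bp_{\al}\Phi\in\A_0$. Then
\[
\bar h_b=X\varphi_{b+1}+X\ell_{b+1},\quad dw_\al=d(X\varphi_\al)+L_Xd\ell_\al,\quad
Y\varphi^\al=J^\al-Y\ell^\al,
\]
and $XJ=Yw$. Modulo $L_X\Lambda$ we have $-J^\al L_Xd\ell_\al\equiv(Yw^\al)\,d\ell_\al$. So \eqref{key} becomes
\begin{equation}\label{dh}
d\bar h_b\equiv J^\al dw_\al+\Big[(Yw^\al)\,d\ell_\al-(Y\ell^\al)\,d(X\varphi_\al)-\iota_Yd\omega_X\Big].
\end{equation}
The bracket is the contraction of $Y$ with the first factor of the tensor
\[
dw^\al\otimes d\ell_\al-d\ell^\al\otimes d(X\varphi_\al)-d\omega_X
=\sum_{k,l}N^{kl}_{\al\beta}\;d\,\p_x^lw^\beta\otimes d\,\p_x^kw^\al .
\]
This tensor has degree $-1$, has coefficients $N^{kl}_{\al\beta}\in\A$, and does not depend on $b$. Define $N_{\al\beta}=\sum_{k,l}(-\p_x)^k\circ N^{kl}_{\al\beta}\,\p_x^l$. Integrating by parts in \eqref{dh} and using \eqref{varder}, we get
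\[
\frac{\delta\bar H_b}{\delta w^\al}=J_\al+N_{\al\beta}(Yw^\beta)=(\eta_{\al\beta}+N_{\al\beta}\p_x)J^\beta .
\]
Since $N$ has negative degree, it is divisible by $\e^2$. So $\eta+N\p_x$ is invertible, and $P\,\delta\bar H_b/\delta w=\p_xJ=Yw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part 1) is inherited from the principal hierarchy. By \eqref{tomega}, $\p_c\tilde\Omega_{ab}$ is symmetric in $a,b,c$. Hence $\p_bh_{a-1}=\p_x\tilde\Omega_{ab}=\p_ah_{b-1}$, which gives both tau-symmetry and the conservation of the $H_a$. Also $h_a-\theta_{a+1}(v)$ is a total $x$-derivative. So the $H_a$ are the Hamiltonians and Casimirs of \eqref{principal}, written in the new variables, and the remaining assertions are preserved by the change of variables.

For part 2), fix $u$ and let $P$ be as in Proposition \ref{prp-P}. It has degree $1$ and coefficients in $\A$. Since $P=(\eta+\p_x\circ N)^{-1}\circ\p_x$, it has the required form and annihilates constants. By \eqref{bar} and \eqref{HPhi},
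\[
h_{\al,p}={\rm const}+\sum_{j=0}^{p+1}\big(\nabla\theta_{\al,j}(u)\big)^\beta\,\bar h_{\beta,p-j},
\qquad \bar h_{\beta,-1}=w_\beta-u_\beta .
\]
Comparing with \eqref{bar}, we see that $P\,\delta H_{\al,p}/\delta w$ equals $\p_{\al,p}w$ for $p\ge0$ and vanishes for $p=-1$. The same is true of $\tilde P$, by part 1). So $\tilde P=P$ by Lemma \ref{lem-unique}\,ii).

By Theorem \ref{thmA}, the coefficients of $\e^{2g}$ in $\tilde\Omega_{ab}$ and $\tilde P$ are analytic in $w$, rational in the jets, and polynomial in $s_1,\dots,s_g$. By \eqref{omegapoly} and the equality $\tilde P=P$, their Taylor expansions at $(u,e,0,\dots)$ are homogeneous polynomials in $w_x,w_{xx},\dots$ of the stated degrees. So they are such polynomials for $w$ near $u$. Since $u$ was arbitrary, the proof is complete.
\end{proof}

\begin{emp}
Let $n=1$, $F=v^3/6$ and $u=0$. Set $s_k=0$ for $k\ge2$ and work modulo $s_1^2$, writing only the levels of the indices. Then $T=1+s_1z$ and $W^{00}=-s_1$, so $X^0=1-s_1U$ and $X^1=s_1$. From \eqref{omegaA},
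\[
\omega_0=\frac{\e^2}{12}\,dU_1,\qquad \omega_1=\frac{\e^2}{12}\,U\,dU_1+\frac{\e^4}{240}\,dU_3 ,
\]
and therefore $d\omega_X=0$. The core with one vertex and one loop gives $\ell_0=-\frac12s_1\e^2w_x$. So $N=s_1\e^2\p_x$ and $\tilde P=\p_x-s_1\e^2\p_x^3$, in agreement with \cite[Example 1.6]{DLYZ}.
\end{emp}

\section{Conclusion}\label{sec-6}

In the formal neighborhood of a semisimple point, the Hodge hierarchy and $n$ copies of the KdV hierarchy act on the same ring $\A$. Their times are related by \eqref{times}, and their Hamiltonian structures are two cases of the identity \eqref{bilinear}. Proposition \ref{prp-graphs} holds for any symmetric array $W$. The special form \eqref{W} is needed for the Hamiltonian operator, where it turns \eqref{bilinear} into \eqref{key}.

At $s=0$ the argument reproves the theorem of \cite{BPS1} on the Dubrovin--Zhang hierarchy of a semisimple Frobenius manifold and its first bracket. It does not address the second bracket \cite{LWZ} or non-semisimple theories \cite{BSS}, neither of which enters the theorems of \cite{DLYZ}.

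\begin{thebibliography}{99}

\bibitem{BDY} M.~Bertola, B.~Dubrovin, D.~Yang, Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\mathcal M}_{g,n}$, Physica D 327 (2016), 30--57.

\bibitem{BLS} X.~Blot, D.~Lewa\'nski, S.~Shadrin, On the strong DR/DZ equivalence conjecture, arXiv:2405.12334.

\bibitem{BLS2} X.~Blot, D.~Lewa\'nski, S.~Shadrin, Beyond descendants: integrable observables for cohomological field theories, arXiv:2605.22236.

\bibitem{BSS} X.~Blot, A.~Sauvaget, S.~Shadrin, The master relation for polynomiality and equivalences of integrable systems, arXiv:2406.16632.

\bibitem{BPS1} A.~Buryak, H.~Posthuma, S.~Shadrin, A polynomial bracket for the Dubrovin--Zhang hierarchies, J. Differential Geom. 92 (2012), 153--185.

\bibitem{BPS2} A.~Buryak, H.~Posthuma, S.~Shadrin, On deformations of quasi-Miura transformations and the Dubrovin--Zhang bracket, J. Geom. Phys. 62 (2012), 1639--1651.

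\bibitem{BS} A.~Buryak, S.~Shadrin, Tautological relations and integrable systems, arXiv:2210.07552.

\bibitem{BT} A.~Buryak, M.~Troshkin, An application of the nonlinear reciprocal transformations in the theory of DR hierarchies, arXiv:2310.10150.

\bibitem{CNT} R.~Conti, S.~Negro, R.~Tateo, Conserved currents and $T\bar T_s$ irrelevant deformations of 2D integrable field theories, arXiv:1904.09141.

\bibitem{Dor} I.~Dorfman, Dirac structures of integrable evolution equations, Phys. Lett. A 125 (1987), 240--246.

\bibitem{DLYZ} B.~Dubrovin, S.-Q.~Liu, D.~Yang, Y.~Zhang, Hodge integrals and tau-symmetric integrable hierarchies of Hamiltonian evolutionary PDEs, Adv. Math. 293 (2016), 382--435. Statements are numbered as in arXiv:1409.4616.

\bibitem{DZ} B.~Dubrovin, Y.~Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.

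\bibitem{FP} C.~Faber, R.~Pandharipande, Hodge integrals and Gromov--Witten theory, Invent. Math. 139 (2000), 173--199.

\bibitem{Get} E.~Getzler, The jet-space of a Frobenius manifold and higher-genus Gromov--Witten invariants, in: Frobenius Manifolds, Vieweg, 2004, 45--89.

\bibitem{Giv} A.~Givental, Gromov--Witten invariants and quantization of quadratic Hamiltonians, Mosc. Math. J. 1 (2001), 551--568; arXiv:math/0108100.

\bibitem{Kon} M.~Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy function, Comm. Math. Phys. 147 (1992), 1--23.

\bibitem{LWZ} S.-Q.~Liu, Z.~Wang, Y.~Zhang, Linearization of Virasoro symmetries associated with semisimple Frobenius manifolds, arXiv:2109.01846.

\bibitem{Mum} D.~Mumford, Towards an enumerative geometry of the moduli space of curves, in: Arithmetic and Geometry II, Birkh\"auser, 1983, 271--328.

\bibitem{Wit} E.~Witten, Two-dimensional gravity and intersection theory on moduli space, Surveys in Differential Geometry 1 (1991), 243--310.

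\end{thebibliography}

\end{document}
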